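\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathfrak{P}}
\def\mm{\mathfrak{m}}
\def\cc{\mathbf{c}}
\def\calo{\mathcal{O}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\Cl{\mathrm{Cl}}
\DeclareMathOperator{\CFF}{CFF}
\DeclareMathOperator{\CFP}{CFP}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dom}{dom}

\title[Finiteness of almost all continued fractions]{On the finiteness of almost all $\mathfrak{P}$-adic continued fractions in a number field}
\author{Claude}
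\date{Autonomous unpublished manuscript}
\keywords{$p$-adic continued fractions, finiteness, ideal class group, Weil height, Euclidean minimum}
\subjclass{11J70, 11D88, 11R29, 11G50}

\begin{document}

\begin{abstract}
Let $\PP$ be any prime ideal of any number field $K$. Capuano, Murru and Terracini asked whether some $\PP$-adic floor function gives every element of $K$ a finite continued fraction, provided that $\PP$ generates the ideal class group. We prove that this condition is necessary and sufficient for finiteness outside a set of density zero. Without any condition, there is a floor function for which almost every element of $K$ has a finite or periodic expansion. We also show that their height criterion fails for all large primes in an ideal class of Euclidean minimum greater than $1$.
\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of a real number $\alpha_0$ is produced by the recursion
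\[
a_n=\lfloor\alpha_n\rfloor,\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n}.
\]
On rational numbers this is Euclid's algorithm, so the finite expansions are exactly those of the rationals. Rosen \cite{Rosen} asked for expansions that single out the elements of a given number field in the same way; see \cite{MVV} for results on real quadratic fields.

In $\QQ_p$ the integral part has to be replaced by a choice of representatives of $\QQ_p/p\ZZ_p$ in $\ZZ[1/p]$, and the outcome depends on this choice. With Browkin's representatives all rational numbers have finite expansions \cite{Browkin}, whereas with Ruban's \cite{Ruban} they have finite or periodic ones \cite{Laohakosol}.

Capuano, Murru and Terracini \cite{CMT} extended this setting to a prime ideal $\PP$ of a number field $K$. They call a choice of representatives a $\PP$-adic floor function $s$, and the triple $(K,\PP,s)$ a \emph{type}. A type has the $\CFF$ (resp.\ $\CFP$) property if all the elements of $K$ have finite (resp.\ finite or periodic) expansions. They proved that $\CFF$ types exist for all but finitely many primes in an ideal class of inhomogeneous Euclidean minimum less than $1$ \cite[Theorems 5.6 and 7.4]{CMT}. They also proved that a $\CFF$ type can exist only if the class $[\PP]$ generates $\Cl(K)$ \cite[Proposition 7.1]{CMT}, and they raised the question of the converse. For general fields and large $\PP$, they constructed types for which an infinite expansion of an element of $K$ has infinitely many partial quotients of valuation $-1$ \cite[Theorem 7.6]{CMT}. Capuano, Checcoli, Mula and Terracini \cite{CCMT} later obtained finiteness for every field and all large $\PP$ by changing the definition, so that the partial quotients may have denominators prime to $\PP$.

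\medskip
In this paper we keep the original definition, and we make no assumption on the Euclidean minimum of $K$ or on the size of $\PP$. We order the elements of $K$ by height, and prove the converse up to a set of density zero (Corollary \ref{cor:iff}):
\begin{quote}
\emph{There is a type $(K,\PP,s)$ for which almost every element of $K$ has a finite expansion if and only if $[\PP]$ generates $\Cl(K)$.}
\end{quote}
More generally, let $h_\PP$ be the index of $\langle[\PP]\rangle$ in $\Cl(K)$. We show that the largest possible density of finite expansions is exactly $1/h_\PP$, and that it is attained by a type for which almost all the other elements have periodic expansions. The exceptional set is smaller than $K$ by any prescribed power of the logarithm of the height, and the floor function can be taken to be computable (Theorem \ref{teo:main}).

The earlier finiteness results are proved by showing that the heights of the complete quotients are forced down. Our proof does not estimate these heights. We define $s$ on finitely many residue classes at a time, and we let an expansion wait when it reaches a class where $s$ has not been defined yet. Section \ref{sec:partial} shows that almost all expansions wait. Section \ref{sec:fin} shows that one waiting expansion can be completed while finitely many others are either completed or kept waiting. Here we use division chains, whose relation with floor functions is discussed in \cite{CCMT}, and an ultrametric form of the transversality arguments familiar from one-parameter families of expanding maps. These two steps are iterated in Section \ref{sec:main}.

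In the last section we prove that a different method was needed. In an ideal class of Euclidean minimum greater than $1$, the criterion of \cite{CMT} fails for every type at every large prime. For fields such as $\QQ(\sqrt{14})$ and $\QQ(\sqrt{-19})$, the heights can in fact grow exponentially for arbitrarily many steps.

\medskip
Two problems remain open. First, we do not prove that the exceptional set can be made empty, so the question of \cite{CMT} is not settled in its literal form. We can arrange that every exceptional element has only finitely many distinct partial quotients. What is left is then to exclude points of $K$ from certain $\PP$-adic Cantor sets along which heights may grow, a problem that resembles Mahler's problem on the powers of $3/2$ \cite{Mahler}. Second, our floor functions are given by a recursive construction, which yields no useful bound for the lengths of the expansions.

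\section{Notations and prerequisites}

Let $K$ be a number field of degree $d$, and let $\PP$ be a non-zero prime ideal of $\calo_K$, of norm $q$. Residue characteristic $2$ is allowed. On the completion $K_\PP$ we use the absolute value $|x|=q^{-v_\PP(x)}$, and we write $|\cdot|_\infty$ for the usual absolute value on $\CC$. We put
\[
\mm=\{x\in K_\PP : |x|<1\},\qquad
R=\{x\in K : v_{\mathfrak Q}(x)\ge0 \text{ for all primes } \mathfrak Q\ne\PP\}.
\]
By strong approximation, $R$ is dense in $K_\PP$. It is a Dedekind domain with class group $\Cl(K)/\langle[\PP]\rangle$, whose order we denote by $h_\PP$.

Let $\mu$ be the Haar measure on $K_\PP$ with $\mu(\mm)=1$. The ball $\{|x|<r\}$ has measure in $[r,qr)$, and this measure equals $r$ when $r\in q^{\ZZ}$. A \emph{similarity of ratio $\rho$} is a map that multiplies all distances by $\rho$.

By a \emph{coset} we always mean a coset $c=x+\mm$ in $K_\PP$. We say that $c$ is \emph{large} if $|x|>1$, and then we put $|c|=|x|$. Exactly $q$ cosets are not large. For $k\ge1$ there are $(q-1)q^k$ cosets with $|c|=q^k$. Hence $\sum|c|^{-2\delta}$, taken over the large cosets, converges for $\delta>1/2$, and
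\begin{equation}\label{eq:sum}
\sum_{c\text{ large}}|c|^{-2}=1.
\end{equation}

We write $H_K=H^d$, where $H$ is the multiplicative Weil height. From $H(x-y)\le2H(x)H(y)$ and $H(1/x)=H(x)$ (see \cite{BG}) one gets Liouville's inequality
\begin{equation}\label{eq:liouville}
|\alpha-\beta|\ge\frac1{2^dH_K(\alpha)H_K(\beta)}\qquad(\alpha,\beta\in K,\ \alpha\ne\beta).
\end{equation}
The \emph{density} of a subset of $K$ is the limit, as $X\to\infty$, of its proportion among the elements with $H_K(\alpha)\le X$. The upper density is the corresponding $\limsup$. We shall use two known theorems.

\begin{theorem}[Schanuel \cite{Schanuel}]\label{teo:schanuel}
There is $\kappa_K>0$ such that, for every $\calC\in\Cl(K)$, the number of $\alpha\in K$ with $H_K(\alpha)\le X$ and $\calo_K+\alpha\calo_K\in\calC$ is asymptotic to $\kappa_KX^2$.
\end{theorem}

\begin{theorem}[Vaserstein \cite{Vaserstein}; see also \cite{MRS}]\label{teo:vaserstein}
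If a ring $\calo$ of $S$-integers of a number field has infinitely many units, then $\SL_2(\calo)$ is generated by elementary matrices.
\end{theorem}

This applies to $R$, because a generator of a principal power $\PP^h$, with $h\ge1$, is a unit of $R$ of absolute value less than $1$. Moreover $R/zR$ is finite for every non-zero $z\in R$. Taking powers of that generator, we see that
\begin{equation}\label{eq:unit}
\text{there are units $u\in R^\times$ with $u\equiv1\pmod{zR}$ and $|u|$ arbitrarily small.}
\end{equation}

\section{Partial floor functions}\label{sec:partial}

\subsection{Floor functions and types}
The following is \cite[Definition 3.1]{CMT}, stated in terms of cosets.

\begin{definition}
A \emph{$\PP$-adic floor function} assigns to every coset $c$ an element $s(c)\in c\cap R$, with $s(\mm)=0$. The triple $\tau=(K,\PP,s)$ is a \emph{type}.
\end{definition}

The expansion $[a_0,a_1,\ldots]$ of $\alpha\in K_\PP$ is given by
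\begin{equation}\label{eq:alg}
\alpha_0=\alpha,\qquad a_n=s(\alpha_n+\mm),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n}.
\end{equation}
It stops at step $n$ if $\alpha_n=a_n$. For $n\ge1$ we have $|a_n|=|\alpha_n|>1$. Periodic will always mean eventually periodic. We put
\[
K_0=\{\alpha\in K : R+R\alpha\text{ is a principal fractional ideal of }R\}.
\]

\begin{lemma}\label{lem:K0}
The set $K_0$ has density $1/h_\PP$. The complete quotients $\alpha_n$ of an element $\alpha\in K$ lie either all in $K_0$ or all outside $K_0$. If the expansion of $\alpha$ is finite, then $\alpha\in K_0$.
\end{lemma}

\begin{proof}
We have $\alpha\in K_0$ if and only if the class of $\calo_K+\alpha\calo_K$ is a power of $[\PP]$, so the first claim follows from Theorem \ref{teo:schanuel}. The second follows from $R+R\alpha_{n+1}=\alpha_{n+1}(R+R\alpha_n)$. The last complete quotient of a finite expansion lies in $R\subseteq K_0$, which gives the third.
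\end{proof}

\subsection{Waiting and settled elements}

\begin{definition}
A \emph{partial floor function} is the restriction of a floor function to a finite set $\dom(s)$ of cosets which contains the $q$ cosets that are not large.
\end{definition}

Given a partial floor function, we run \eqref{eq:alg} for as long as it makes sense.

\begin{definition}
Let $s$ be a partial floor function or a floor function.
\begin{itemize}
\item[a)] An element $\alpha$ \emph{waits at step $n$} if $\alpha_n$ is defined and $\alpha_n+\mm\notin\dom(s)$. We then call $\alpha_n$ its \emph{waiting value}, and we say that $\alpha$ waits in the coset $\alpha_n+\mm$.
\item[b)] An element $\alpha\in K$ is \emph{settled} if either $\alpha\in K_0$ and its expansion stops, or $\alpha\notin K_0$ and its expansion is infinite and periodic.
\item[c)] An element of $K$ is \emph{safe} if it is settled or it waits.
\end{itemize}
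\end{definition}

A settled element stays settled when $s$ is extended. By Lemma \ref{lem:K0}, an element is settled as soon as one of its complete quotients is. A waiting element may cease to be safe when $s$ is extended, since its expansion may then run forever inside the new domain. No further extension can repair this, and our task is to make it happen rarely.

\subsection{Almost all elements wait}
For $X\ge1$ we put $n(X)=\lceil\log_2X\rceil+d+1$. The next result is a covering argument of the kind used to count rational points in Cantor sets (see for instance \cite{Schleischitz}). It is essential for us that its constants do not depend on $s$.

\begin{proposition}\label{prop:count}
Let $c_0$ be a large coset. There are $\delta\in(1/2,1)$ and $C>0$, depending only on $K$, $\PP$ and $c_0$, with the following property. For every partial floor function $s$ with $c_0\notin\dom(s)$ and every $X\ge1$, at most $CX^{2\delta}$ elements $\alpha\in K$ with $H_K(\alpha)\le X$ do not wait at any step $n\le n(X)$.
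\end{proposition}

\begin{proof}
By \eqref{eq:sum} and continuity, we can choose $\delta\in(1/2,1)$ such that
\[
\lambda:=\sum_{c\text{ large},\ c\ne c_0}|c|^{-2\delta}<1.
\]
If $|\alpha|>1$, then $1/\alpha$ has the same height as $\alpha$, and its expansion is that of $\alpha$ preceded by $0$. At the cost of a factor $2$, we may therefore count only the elements with $|\alpha|\le1$.

Consider the words $w=(a_0,\ldots,a_n)$ of values of $s$ with $|a_0|\le1$ and $|a_i|>1$ for $i\ge1$. Put
\[
\rho(w)=\prod_{i=1}^n|a_i|^{-2},\qquad \varphi_w(t)=[a_0,\ldots,a_{n-1},a_n+t]\quad(t\in\mm).
\]
For $|a|>1$, the map $t\mapsto1/(a+t)$ is a similarity of ratio $|a|^{-2}$ from $\mm$ into itself. Thus $\varphi_w$ is a similarity of ratio $\rho(w)$. Moreover,
\begin{equation}\label{eq:words}
\sum_w\rho(w)^\delta\le q\sum_{n\ge0}\lambda^n=\frac q{1-\lambda}.
\end{equation}

Let $r=2^{-d}X^{-2}$, and let $\alpha$ be one of the elements to be counted. Let $w=(a_0,\ldots,a_n)$ be the longest initial word of its expansion with $\rho(w)\ge r$. Since $\rho(w)\le4^{-n}$, we have $n+1\le n(X)$. Write $\alpha=\varphi_w(t)$. As $\alpha$ does not wait at step $n+1$, either $t=0$, or $a_{n+1}$ is defined and $\rho(w)|t|^2=\rho(w)|a_{n+1}|^{-2}<r$. In both cases
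\[
|t|<(r/\rho(w))^{1/2}.
\]
By \eqref{eq:liouville}, distinct elements $\alpha$ with the same word $w$ give values of $t$ at distance at least $r/\rho(w)$. The open balls of radius $r/\rho(w)\le1$ around these values are disjoint and lie in the ball displayed above. Comparing measures, the number of such $\alpha$ is at most
\[
q\,(\rho(w)/r)^{1/2}\le q\,(\rho(w)/r)^\delta.
\]
Summing over $w$ and using \eqref{eq:words}, we get the claim with $C=2^{d+1}q^2/(1-\lambda)$.
\end{proof}

\section{Finiteness and periodicity}\label{sec:fin}

\subsection{The expansion of a single element}
The quotients of a division chain in $R$ need not satisfy $|a_i|>1$. We make them as large as we please by multiplying the remainders by units.

\begin{lemma}\label{lem:chain}
Let $\beta\in K$ and $B\ge|\beta|>1$. There are $n\ge0$ and $a_0,\ldots,a_n\in R$, with
\[
a_0\in\beta+\mm\qquad\text{and}\qquad B<|a_1|<\cdots<|a_n|,
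\]
such that $\beta$ is settled for every partial floor function having $a_0,\ldots,a_n$ among its values.
\end{lemma}

\begin{proof}
Suppose first that $\beta\notin K_0$, and write $\beta=x/y$ with $x,y\in R$. By \eqref{eq:unit} there is a unit $u\equiv1\pmod{xyR}$ with $|u\beta|<1/B$. The elements
\[
a_0=(1-u)\beta,\qquad a_1=\frac{1-u}{u\beta}
\]
belong to $R$. With $\beta_1=1/(u\beta)$, we have $\beta=a_0+1/\beta_1$ and $\beta_1=a_1+1/\beta$. Hence $|a_1|=|\beta_1|>B$, and the expansion of $\beta$ is $[\overline{a_0,a_1}]$.

Suppose now that $\beta\in K_0$. Then $\beta=x/y$, where $(x,y)^T$ is the first column of a matrix in $\SL_2(R)$. Put $\calA(b)=\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$. The elementary matrices are $\calA(b)\calA(0)$ and $\calA(0)\calA(b)$, so Theorem \ref{teo:vaserstein} gives $b_0,\ldots,b_m\in R$ with
\[
(x,y)^T=\calA(b_0)\cdots\calA(b_m)(1,0)^T.
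\]
Define $r_{-1}=x$, $r_0=y$ and $r_{i+1}=r_{i-1}-b_ir_i$. Then $r_{m+1}=0$, and we let $n\ge0$ be the first index with $r_{n+1}=0$. Take a unit $u\equiv1\pmod{r_0\cdots r_nR}$, and put
\[
z_{-1}=x,\qquad z_i=u^{i^2}r_i\quad(0\le i\le n+1).
\]
For $0\le i\le n$ we have $z_{i-1}-z_{i+1}\equiv r_{i-1}-r_{i+1}\equiv0\pmod{r_iR}$, and $r_iR=z_iR$. Therefore
\[
a_i:=\frac{z_{i-1}-z_{i+1}}{z_i}\in R.
\]
The numbers $\beta_i=z_{i-1}/z_i$ satisfy $\beta_0=\beta$, $\beta_i=a_i+1/\beta_{i+1}$ for $i<n$, and $\beta_n=a_n$. For $1\le i\le n$ we have $|\beta_i|=|u|^{1-2i}|r_{i-1}/r_i|$. By \eqref{eq:unit} we can choose $u$ so that $B<|\beta_1|<\cdots<|\beta_n|$. Then $a_i\in\beta_i+\mm$ for all $i$, and the expansion of $\beta$ is $[a_0,\ldots,a_n]$.
\end{proof}

\subsection{Varying one value of the floor function}
In this subsection we fix a partial floor function $s$ and a coset $c\notin\dom(s)$. For $a\in c$, let $s_a$ be the extension of $s$ with $s_a(c)=a$. It is a partial floor function when $a\in R$, but the algorithm and the notion of waiting make sense for every $a\in c$. Let $F$ be the set of large cosets in $\dom(s)\cup\{c\}$. By \eqref{eq:sum},
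\[
\lambda_F:=\sum_{c'\in F}|c'|^{-2}<1.
\]

Fix $\gamma\in c$, and let $\gamma_0(a)=\gamma,\gamma_1(a),\ldots$ be its complete quotients for $s_a$. For $n\ge0$ and $\cc=(c_1,\ldots,c_n)\in F^n$, put
\[
\rho(\cc)=\prod_{i=1}^n|c_i|^{-2},\qquad
U_\cc=\{a\in c:\gamma_i(a)\text{ is defined and lies in }c_i\text{ for }1\le i\le n\}.
\]
For $a\in U_\cc$, let $t_\cc(a)=\gamma_n(a)-s_a(\gamma_n(a)+\mm)$ be the remainder at step $n$. The value $a$ may occur many times in the expansion of $\gamma$. The next lemma says that its first occurrence outweighs all the others.

\begin{lemma}\label{lem:trans}
The set $U_\cc$ is a ball of measure $\rho(\cc)$, and $t_\cc$ is a similarity of ratio $1/\rho(\cc)$ from $U_\cc$ onto $\mm$.
\end{lemma}

\begin{proof}
For $n=0$ we have $U_\cc=c$ and $t_\cc(a)=\gamma-a$. Assume the claim for $\cc\in F^n$, and let $\cc'=(\cc,c')$ with $c'\in F$. The set $1/c'=\{1/x:x\in c'\}$ is a ball in $\mm$ of measure $|c'|^{-2}$. Hence $U_{\cc'}=t_\cc^{-1}(1/c')$ is a ball of measure $\rho(\cc')$. On this ball, $\gamma_{n+1}=1/t_\cc$ is a similarity of ratio $1/\rho(\cc')>1$.

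The function $a\mapsto s_a(c')$ is either constant or the identity. By the ultrametric inequality, $t_{\cc'}(a)=\gamma_{n+1}(a)-s_a(c')$ is again a similarity of ratio $1/\rho(\cc')$, with values in $\mm$. Composing it with an affine bijection $\mm\to U_{\cc'}$ gives an isometry of the compact space $\mm$ into itself. Such an isometry is surjective, and so is $t_{\cc'}$.
\end{proof}

\begin{lemma}\label{lem:isolate}
Let $Z\subset K$ be a finite set of elements whose cosets are not in $\dom(s)$.
\begin{itemize}
\item[a)] There is $a\in c\cap R$ such that every element of $Z$ waits for $s_a$.
\item[b)] Given $\beta\in Z\cap c$ and $B>1$, one can require moreover that $\beta$ waits at step $1$, that $\beta_1=1/(\beta-a)$ satisfies $|\beta_1|>B$, and that no other element of $Z$ waits in $\beta_1+\mm$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The elements of $Z\setminus c$ wait at step $0$ for every $a$. Let $\gamma\in Z\cap c$. By Lemma \ref{lem:trans}, the set of $a$ for which the expansion of $\gamma$ is infinite has measure at most
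\[
\sum_{\cc\in F^n}\rho(\cc)=\lambda_F^n
\]
for every $n$, so it is null. The set of $a$ for which the expansion stops is countable, since each $t_\cc$ has exactly one zero. Thus $\gamma$ waits for almost every $a\in c$.

The set of $a$ for which $\gamma$ waits in a given coset $c'$ is the union of the balls $t_\cc^{-1}(1/c')$, so it is open. Hence the set of $a$ for which all the elements of $Z$ wait is open and of full measure in $c$. It meets $R$, because $R$ is dense.

b) Enlarging $B$, we may assume that it exceeds $|c'|$ for all $c'\in F$ and $|\gamma|$ for all $\gamma\in Z$. Choose $\eta\in q^{\ZZ}$ so small that
\[
\eta<\frac1B,\qquad \frac{\#Z\cdot\eta}{1-\lambda_F}<1,\qquad
\eta^2\le|\beta-\gamma|\quad\text{for all }\gamma\in Z\setminus\{\beta\}.
\]
The set $V=\{a:0<|a-\beta|<\eta\}\subset c$ has measure $\eta$. For $a\in V$ we have $|\beta_1|>B$. So $\beta$ waits at step $1$, and no element of $Z\setminus c$ waits in $\beta_1+\mm$.

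Let $\gamma\in Z\cap c$ with $\gamma\ne\beta$. Suppose that $a\in V$ and that $\gamma$ waits in $\beta_1+\mm$ at step $n+1$. Then $a\in U_\cc$ for some $\cc\in F^n$, and $|1/t_\cc(a)-1/(\beta-a)|<1$. This forces $|t_\cc(a)|=|\beta-a|$, and therefore
\begin{equation}\label{eq:collision}
|t_\cc(a)+a-\beta|<\eta^2.
\end{equation}
For $n=0$ this reads $|\gamma-\beta|<\eta^2$, which is false. For $n\ge1$, the map $a\mapsto t_\cc(a)+a$ is a similarity of ratio $1/\rho(\cc)>1$, by Lemma \ref{lem:trans} and the ultrametric inequality. Hence the solutions of \eqref{eq:collision} in $U_\cc$ have measure at most $\eta^2\rho(\cc)$. Summing over $\cc$ and $\gamma$, the values of $a$ to be excluded have measure at most
\[
\frac{\#Z\cdot\eta^2}{1-\lambda_F}<\eta=\mu(V).
\]
Together with the proof of a), this shows that some $a\in V$ has all the required properties except possibly $a\in R$. The cosets in which the elements of $Z$ wait do not change under a small perturbation of $a$, so we may take $a\in R$.
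\end{proof}

\subsection{The main tool}

\begin{proposition}\label{prop:extend}
Let $s$ be a partial floor function, and let $E\subset K$ be a finite set of safe elements.
\begin{itemize}
\item[a)] For every coset $c\notin\dom(s)$, there is an extension of $s$ to $\dom(s)\cup\{c\}$ for which all the elements of $E$ are safe.
\item[b)] Suppose that $\alpha\in E$ waits in the coset $c$, and let $c_0\notin\dom(s)\cup\{c\}$. There is a partial floor function $s'$ extending $s$, with $c_0\notin\dom(s')$, for which $\alpha$ is settled and all the elements of $E$ are safe.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be the set of waiting values of the elements of $E$. Part a) follows from Lemma \ref{lem:isolate} a).

For b), let $\beta\in Z\cap c$ be the waiting value of $\alpha$. Apply Lemma \ref{lem:isolate} b) with $B=|c_0|$, obtaining $s_a$ and $\beta_1$. Next apply Lemma \ref{lem:chain} to $\beta_1$, with a bound exceeding $|c_0|$, the absolute values of the large cosets in $\dom(s_a)$, and those of the waiting values of $Z$ for $s_a$. The resulting $a_0,\ldots,a_n$ lie in distinct cosets. None of these cosets belongs to $\dom(s_a)\cup\{c_0\}$, and no element of $Z\setminus\{\beta\}$ waits in any of them.

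Extend $s_a$ to $s'$ by putting $s'(a_i+\mm)=a_i$. Then $\beta_1$ is settled, and so is every element of $E$ whose waiting value was $\beta$. The other elements of $E$ that waited for $s$ still wait for $s'$.
\end{proof}

\section{The $\CFF$ and $\CFP$ properties for almost all elements}\label{sec:main}

Recall that a settled element has a finite expansion if it lies in $K_0$, and a periodic one otherwise.

\begin{theorem}\label{teo:main}
Let $K$ be a number field and let $\PP$ be a non-zero prime ideal of $\calo_K$. Let $X_0\ge1$, and let $\epsilon:[1,\infty)\to(0,1]$ be a non-increasing function tending to $0$, however slowly. There is a type $\tau=(K,\PP,s)$ such that:
\begin{itemize}
\item[a)] every $\alpha\in K$ with $H_K(\alpha)\le X_0$ is settled;
\item[b)] for every $X\ge1$, at most $X^{2-\epsilon(X)}$ elements $\alpha\in K$ with $H_K(\alpha)\le X$ are not settled;
\item[c)] every $\alpha\in K$ has only finitely many distinct partial quotients.
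\end{itemize}
If $\epsilon$ is computable, there is also a type satisfying \textup{a)} and \textup{b)} whose floor function is computable.
\end{theorem}

\begin{proof}
Fix an enumeration of $K$ and one of the cosets. We construct partial floor functions $s_0,s_1,\ldots$, each extending the previous one, and finite sets $E_0\subseteq E_1\subseteq\cdots$ such that the elements of $E_j$ are safe for $s_j$. Let $s_0$ be defined only on the $q$ cosets that are not large, and let $E_0=\emptyset$. Stage $j\ge1$ consists of four steps, in this order.

\begin{enumerate}
\item Let $\alpha^{(j)}$ be the first element of $E_{j-1}$ that waits for $s_{j-1}$, if there is one. Let $c'_j$ be the first coset outside $\dom(s_{j-1})$. Choose a coset $c_j\notin\dom(s_{j-1})$, different from $c'_j$ and from the coset in which $\alpha^{(j)}$ waits.

\item Let $C_j,\delta_j$ be the constants that Proposition \ref{prop:count} attaches to $c_j$. Choose an integer $X_j\ge X_{j-1}+1$ with $\epsilon(X_j)<1-\delta_j$ and $2^jC_j<X_j^{1-\delta_j}$. Then
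\begin{equation}\label{eq:threshold}
C_jX^{2\delta_j}\le2^{-j}X^{1+\delta_j}\le2^{-j}X^{2-\epsilon(X)}\qquad\text{for all }X\ge X_j.
\end{equation}

\item Obtain $E_j$ by adding to $E_{j-1}$ all the $\alpha\in K$ with $H_K(\alpha)\le X_j$ that wait for $s_{j-1}$. The set $E_j$ is finite, and its elements are safe for $s_{j-1}$.

\item Apply Proposition \ref{prop:extend} b) to $E_j$, $\alpha^{(j)}$ and $c_0=c_j$, if $\alpha^{(j)}$ exists. Then apply Proposition \ref{prop:extend} a) to $E_j$ and $c'_j$, if this coset is still outside the domain. Call the result $s_j$.
\end{enumerate}

At the end of stage $j$, the elements of $E_j$ are safe and $\alpha^{(j)}$ is settled. Moreover $c'_j\in\dom(s_j)$ and $c_j\notin\dom(s_j)$. Notice that $X_j$ was fixed before $s_j$ was constructed; this is possible because the constants in Proposition \ref{prop:count} are uniform in $s$.

By the choice of the $c'_j$, the union $s$ of the $s_j$ is a floor function. Every $\alpha$ in $E=\bigcup_jE_j$ is settled for $s$. Indeed, otherwise $\alpha$ would wait at all large stages. At each of them $\alpha^{(j)}$ would be one of the finitely many elements preceding $\alpha$, although no element is chosen twice.

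a) An element of $K$ that does not wait for $s_0$ stops at step $0$, so it is settled. An element with $H_K(\alpha)\le X_1$ that waits for $s_0$ belongs to $E_1$. Hence all the elements with $H_K(\alpha)\le X_1$ are settled.

b) Let $\alpha$ be an element with $H_K(\alpha)\le X$ that is not settled. By what we have just proved, there is $j\ge1$ with $X_j<H_K(\alpha)\le X_{j+1}$. Since $\alpha\notin E_{j+1}$, it does not wait for $s_j$ at any step $n\le n(X_{j+1})$. Apply Proposition \ref{prop:count} to $s_j$, to the coset $c_j$ and to the bound $\min(X,X_{j+1})$. It shows that each $j$ accounts for at most $C_jX^{2\delta_j}$ such elements. By \eqref{eq:threshold}, their total number is at most
\[
\sum_{j\ge1,\ X_j<X}C_jX^{2\delta_j}\le X^{2-\epsilon(X)}.
\]

c) This is clear for $\alpha\in E$. If $\alpha\notin E$, choose $j\ge1$ with $H_K(\alpha)\le X_j$. Then $\alpha$ does not wait for $s_{j-1}$, so all its partial quotients are among the finitely many values of $s_{j-1}$.

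For the last assertion, change step (3) by adding only the elements with $H_K(\alpha)\le X_j$ that wait at some step $n\le n(X_j)$. The proofs of a) and b) are unaffected. The proof of Proposition \ref{prop:count} gives computable values of $C_j$ and $\delta_j$, and the elements of bounded height can be listed. So steps (1)--(3) are now effective. Membership in $K_0$ is decidable. Hence, whenever an element is settled or waits for a given partial floor function, a finite computation confirms it. For step (4), run these computations in parallel over the countably many partial floor functions extending $s_{j-1}$, until one is found with the properties required at the end of stage $j$. The search ends by Proposition \ref{prop:extend}. To compute $s(c)$, carry out the stages until $c$ is in the domain.
\end{proof}

For instance, with $\epsilon(X)=1/\log\log(X+20)$, the proportion of elements with $H_K(\alpha)\le X$ that are not settled is $O((\log X)^{-A})$ for every $A$.

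\begin{corollary}\label{cor:density}
For every type $(K,\PP,s)$, the elements of $K$ with a finite expansion have upper density at most $1/h_\PP$. There is a type for which they have density exactly $1/h_\PP$, and for which the elements with a finite or periodic expansion have density $1$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:K0}. For the second, take the type of Theorem \ref{teo:main} with the function $\epsilon$ above. By Theorem \ref{teo:schanuel}, its settled elements have density $1$, and we apply Lemma \ref{lem:K0} again.
\end{proof}

\begin{corollary}\label{cor:iff}
The following are equivalent:
\begin{itemize}
\item[a)] the class $[\PP]$ generates $\Cl(K)$;
\item[b)] for some type $(K,\PP,s)$, the elements of $K$ with a finite expansion have density $1$;
\item[c)] for every finite set $E\subset K$, there is a type $(K,\PP,s)$ for which all the elements of $E$ have finite expansions.
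\end{itemize}
In particular, if $K$ has class number one, then \textup{b)} and \textup{c)} hold at every prime.
\end{corollary}

\begin{proof}
Condition a) says that $h_\PP=1$, so it is equivalent to b) by Corollary \ref{cor:density}. If it holds, then $K_0=K$, and c) follows from Theorem \ref{teo:main} a). Conversely, by Lemma \ref{lem:K0}, condition c) implies that $K_0=K$, and hence that $h_\PP=1$.
\end{proof}

\section{Heights and Euclidean minima}

Let $\Sigma$ be the set of embeddings of $K$ in $\CC$. The finiteness results of \cite{CMT} rest on the quantity
\[
\nu_\tau=\sup_{c\text{ large}}\ \frac1{|c|}\prod_{\sigma\in\Sigma}\theta\bigl(\sigma(s(c))\bigr),
\qquad
\theta(z)=\frac12\Bigl(|z|_\infty+\sqrt{|z|_\infty^2+4}\Bigr).
\]
By \cite[Theorem 4.5]{CMT}, a type has the $\CFP$ property if $\nu_\tau\le1$, and the $\CFF$ property if $\nu_\tau<1$. Recall (see \cite{Lenstra} and \cite[\S7]{CMT}) that the Euclidean minimum of an ideal class $\calC$ is
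\[
M_\calC=\sup_{x\in K}\ \inf_{\gamma\in\mathfrak a}\frac{|N_{K/\QQ}(x-\gamma)|_\infty}{N(\mathfrak a)},
\]
where $\mathfrak a$ is any ideal in $\calC$. The following result shows that the Euclidean hypothesis cannot be removed from that approach.

\begin{theorem}\label{teo:converse}
Assume that $M_\calC>1$. For all but finitely many primes $\PP\in\calC$, every type $\tau=(K,\PP,s)$ has the following properties.
\begin{itemize}
\item[a)] We have $\nu_\tau>1$.
\item[b)] If $K$ is totally real or imaginary quadratic, there is $\Lambda>1$ such that, for every $n\ge1$, some $\alpha\in K$ satisfies $H_K(\alpha_n)\ge2^{-d}\Lambda^nH_K(\alpha)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $m$ with $1<m<M_\calC$ and an ideal $\mathfrak a\in\calC$. For every $\PP\in\calC$ there is $x\in K$ with $|N_{K/\QQ}(x-\gamma)|_\infty\ge mq$ for all $\gamma\in\PP$. Write $\PP^{-1}=g\mathfrak a^{-1}$. By Dirichlet's unit theorem (see \cite[Lemma 5.5]{CMT}), we may assume that all the conjugates of $g$ are $O(q^{-1/d})$. Here the implied constants depend only on $K$ and $\mathfrak a$.

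Thus $\PP^{-1}$ has a $\ZZ$-basis whose conjugates are all $O(q^{-1/d})$. So there is $b\in\PP^{-1}$ with $|\sigma(x-b)|_\infty\le\eta$ for all $\sigma$, where $\eta=O(q^{-1/d})$. Adding a basis vector if necessary, we may assume that $b\notin\calo_K$, so that $|b|=q$. Put $a=s(b+\mm)$. Then $\gamma=b-a$ lies in $R\cap\mm=\PP$, and $x-\gamma=a+(x-b)$. It follows that
\begin{equation}\label{eq:big}
\prod_{\sigma\in\Sigma}\bigl(|\sigma(a)|_\infty+\eta\bigr)\ge mq.
\end{equation}
Since $\theta(z)\ge\max(1,|z|_\infty)$, we obtain $\prod_\sigma\theta(\sigma(a))\ge mq(1+\eta)^{-d}$. This exceeds $q$ when $q$ is large, which proves a).

For b), let $\calA=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$, let $\ell_\sigma$ be the spectral radius of $\sigma(\calA)^{-1}$, and put $\Lambda=q^{-1}\prod_\sigma\ell_\sigma$. If $K$ is totally real, then $\ell_\sigma=\theta(\sigma(a))$. If $K$ is imaginary quadratic, then $\ell_\sigma\ge|\sigma(a)|_\infty-1\ge\sqrt{mq}-\eta-1$ by \eqref{eq:big}. In both cases $\Lambda>1$ when $q$ is large.

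The elements of $K_\PP$ with $a_0=\cdots=a_{n-1}=a$ and with $\alpha_n$ defined form a non-empty open set. For $\alpha\in K$ in this set, put $\mathbf w=(\alpha,1)^T$. Then $\alpha_n$ is the ratio of the coordinates of $\calA^{-n}\mathbf w$. We compare the maximum norms of $\calA^{-n}\mathbf w$ and $\mathbf w$ at each place. Their ratio is $q^{-n}$ at $\PP$, and it is $1$ at the other finite places.

By weak approximation, we can choose $\alpha$ so that, for every $\sigma$, the vector $\sigma(\mathbf w)$ is as close as we like to an eigenvector of $\sigma(\calA)^{-1}$ whose eigenvalue has modulus $\ell_\sigma$. Such an eigenvector can be taken with second coordinate $1$, and it is real when $\sigma$ is real. The ratio of the norms at $\sigma$ is then at least $\ell_\sigma^n/2$. Multiplying over all the places gives the claim.
\end{proof}

\begin{example}
The fields $\QQ(\sqrt{14})$ and $\QQ(\sqrt{-19})$ have class number one, and their Euclidean minima are $5/4$ and $25/19$ (see \cite{Lemmermeyer}). At every large prime, by Theorem \ref{teo:converse}, no type satisfies a bound $H(\alpha_n)\le C\,H(\alpha)$ uniformly in $\alpha$ and $n$. Nevertheless, by Corollary \ref{cor:iff}, at every prime there is a type for which almost all the elements of the field have finite expansions.
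\end{example}

\end{document}
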